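\documentclass[runningheads,a4paper,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\DeclareMathOperator{\lfp}{\mathbf{lfp}}
\DeclareMathOperator{\gfp}{\mathbf{gfp}}
\newcommand{\Inf}{\bigsqcap}
\newcommand{\Sup}{\bigsqcup}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\zero}{\tup 0}
\newcommand{\one}{\tup 1}
\newcommand{\g}{\tup g}
\newcommand{\IntroParagraph}[1]{\bigskip\noindent\textbf{#1.}}
\newcounter{savedtheorem}

\begin{document}

\title{A Short Proof of the Closed Form for\\ Fixed Points in Absorptive Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Closed Form for Fixed Points}
\institute{}
\maketitle

\begin{abstract}
Naaf proved that a system $F$ of $\ell$ polynomial equations over an absorptive,
fully-continuous, commutative semiring has the least solution $F^\ell(\zero)$ and the
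greatest solution $F^\ell(F^\ell(\one)^\infty)$. His proof analyses infinite derivation
trees, and he asked whether an algebraic argument could take its place.

We give such an argument. It is one induction on $\ell$, carried out in the given
semiring, which compares the system with the two smaller systems obtained by freezing an
indeterminate at $0$ and at $1$. The same proof covers infinite exponents and needs only
a few elementary laws of the infinitary power.
\end{abstract}


\section{Introduction}

When a fixed-point formula is evaluated in a semiring, its value is given by the least or
greatest solution of a system of polynomial equations. Dannert, Gr\"adel, Naaf and Tannen
\cite{DGNT} showed that both kinds of solutions carry useful provenance information if the
semiring is fully continuous and absorptive, that is, satisfies $1+a=1$.

Least solutions over such semirings are well understood. With $\ell$ equations, the
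iteration from $\zero$ is stationary after $\ell$ steps; see the work of Esparza, Kiefer and
Luttenberger \cite{EKL} and of Abo Khamis et al.\ \cite{AboKhamis}. Frisk et al.\
\cite{Frisk} recently obtained a linear bound for all commutative $p$-stable semirings.
The iteration from $\one$, in contrast, may descend forever. Naaf \cite{Naaf} discovered
that it can be cut short by one application of the \emph{infinitary power}
$a^\infty = \Inf_{n} a^n$.

\IntroParagraph{Example}
In the Viterbi semiring $([0,1],\max,\cdot,0,1)$ we have $1^\infty=1$ and $a^\infty=0$ for
$a<1$. For a parameter $0.5<p<1$, let $F$ be the operator of the system
\[
  X_1=\max(p\,X_1X_2,\ 0.2\,X_2^2), \qquad X_2=\max(X_2^2,\ 0.5\,X_1).
\]
Then $F^n(\one)=(\max(p^n,0.2),\,1)$, so the iteration takes arbitrarily long as $p$
approaches $1$. If we apply the infinitary power after two steps, we obtain $(0,1)$, and
the next step gives the greatest solution $(0.2,1)$.

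\IntroParagraph{Main Result}
We give a new proof that this shortcut always works.

\begin{theorem}[Naaf \cite{Naaf}]
Over an absorptive, fully-continuous, commutative semiring, a system of $\ell$ polynomial
equations with operator $F$ has
\begin{itemize}
\item the least solution $F^\ell(\zero)$, and
\item the greatest solution $F^\ell(\,F^\ell(\one)^\infty\,)$.
\end{itemize}
In particular, polynomially many semiring operations (counting the infinitary power as one)
suffice to compute them.
\end{theorem}

The only proof of the second formula that we know of is the one in
\cite{Naaf}.\footnote{We have not consulted Naaf's later dissertation \cite{NaafThesis}.}
It passes to the semiring of generalized absorptive polynomials by a universal property
from \cite{DGNT}. It then writes the greatest solution as a sum over infinite derivation
trees, using a description of infima in that semiring and the so-called puzzle lemma.
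Finally, it rebuilds each tree into a short prefix followed by deterministic subtrees.
Naaf asks \cite[end of Sect.~5]{Naaf} whether the formula can instead be derived
algebraically from the case of a single equation.

We show that it can, with none of the steps above. A single equation $X=Q(X)$ has the
greatest solution $Q(0)+Q(1)^\infty$, so only the values $0$ and $1$ of the indeterminate
matter. Freezing one indeterminate of a system at these two values leaves two systems of
$\ell-1$ equations, whose iterations bound the original iteration from below and from
above. For the greatest solution $\g$, the upper bound gives
$\g^\infty=F^\ell(\one)^\infty$ and the lower bound gives $\g=F^\ell(\g^\infty)$.

\IntroParagraph{Related Techniques}
The elimination of indeterminates goes back to Beki\'c \cite{Bekic}. For least solutions,
Ghilardi, Gouveia and Santocanale showed that convergence in one step for single equations
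implies convergence in $\ell$ steps for systems (\cite[Lemma~21]{GGS16},
\cite[Prop.~28]{GGS19}); see also Kuncak and Leino \cite{KuncakLeino} for Boolean
equations. We follow this route for least solutions and claim no novelty there.

Our formula for one equation is a derivative-free form of one that Naaf
\cite[Sect.~5]{Naaf} proves for absorptive polynomials, building on Hopkins and Kozen
\cite{HopkinsKozen}. He combines it with elimination to obtain a second algorithm,
separate from the closed form. Our contribution is the induction that leads from one
equation to the closed form for greatest solutions.

\IntroParagraph{Outline}
Section~\ref{secPrelim} fixes notation and verifies the laws of the infinitary power.
Section~\ref{secFreeze} solves one equation and describes the effect of freezing an
indeterminate. Section~\ref{secClosed} contains the induction. The only result it uses
without proof is the Knaster--Tarski theorem.


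\section{Preliminaries}\label{secPrelim}

We adopt the setting of \cite{Naaf} and then enlarge the class of right-hand sides.

\subsection{Polynomial Equation Systems}

A \emph{polynomial equation system} over a commutative semiring $K$ consists of equations
$X_i=P_i(X_1,\dots,X_\ell)$ for $1\le i\le\ell$, where each $P_i$ is a polynomial with
coefficients in $K$. Its solutions are the fixed points of the \emph{operator}
$F=(P_1,\dots,P_\ell)\colon K^\ell\to K^\ell$. The $i$-th entry of a tuple $\tup x$ is
written $\tup x_i$, and $\zero$ and $\one$ are the constant tuples. Order and operations
extend to tuples entrywise.

For a monotone map $F$ on a complete lattice, the Knaster--Tarski theorem \cite{Tarski}
states that there is a least $\tup x$ with $F(\tup x)\le\tup x$ and a greatest $\tup x$ with
$\tup x\le F(\tup x)$, and that these are the least and the greatest fixed point of $F$.
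We denote them by $\lfp(F)$ and $\gfp(F)$. By this description, both depend monotonically
on $F$.

\subsection{Semirings}

A commutative semiring $(K,+,\cdot,0,1)$ is \emph{absorptive} if $1+a=1$ for all $a\in K$.
Its \emph{natural order} is given by $a\le b \iff a+b=b$. In this order, $0$ is least,
$1$ is greatest, $a+b$ is the supremum of $a$ and $b$, and both operations are monotone.
In particular, $ab\le a$.

\begin{definition}\upshape
An absorptive semiring $K$ is \emph{fully continuous} if its natural order is a complete
lattice and the maps $x\mapsto a+x$ and $x\mapsto ax$ preserve suprema and infima of
nonempty chains, for each $a\in K$. The \emph{infinitary power} $a^\infty$ is the infimum of
the chain $1\ge a\ge a^2\ge\cdots$.
\end{definition}

From now on, $K$ is commutative, absorptive and fully continuous. The following laws are
known \cite{DGNT,Naaf}. We include their proof, which is our only use of continuity.

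\begin{lemma}[power laws]\label{lemPower}
For all $a,b,c\in K$,
\begin{enumerate}
\item $(ab)^\infty=a^\infty b^\infty$ and $(a+b)^\infty=a^\infty+b^\infty$,
\item $a\,a^\infty=a^\infty a^\infty=(a^\infty)^\infty=a^\infty\le a$,
\item if $b\le c+ab$, then $b\le c+a^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\circ\in\{+,\cdot\}$. Using continuity twice and the fact that powers decrease,
we get $a^\infty\circ b^\infty=\Inf_{m,n}(a^m\circ b^n)=\Inf_n(a^n\circ b^n)$. This settles
products. For sums, take infima in $a^{2n}+b^{2n}\le(a+b)^{2n}\le a^n+b^n$.

(2) We have $a\,a^\infty=\Inf_n a^{n+1}=a^\infty$ and
$a^\infty a^\infty=\Inf_n a^{2n}=a^\infty$. So all positive powers of $a^\infty$ equal
$a^\infty$, and hence so does their infimum. Clearly $a^\infty\le a$.

(3) We have $b\le 1=c+a^0$, and $b\le c+a^n$ implies $b\le c+ac+a^{n+1}=c+a^{n+1}$.
Hence $b\le\Inf_n(c+a^n)=c+a^\infty$. \qed
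\end{proof}

\subsection{Terms}

Solving some of the equations introduces infinitary powers into the others. We therefore
admit them from the start.

\begin{definition}\upshape
A \emph{term} is a finite expression built from indeterminates and elements of $K$ by
$+$, $\cdot$ and ${}^\infty$. An \emph{equation system} is defined like a polynomial one,
with terms as right-hand sides.
\end{definition}

Terms define monotone functions and are closed under substitution. By
Lemma~\ref{lemPower}, an infinitary power applied to a term can be pushed down to its
constants and indeterminates. As $(a^\infty)^\infty=a^\infty$, every term $P$ satisfies
\begin{equation}\label{eqPush}
  P(\tup x)^\infty=P(\tup x^\infty)^\infty \qquad\text{for all tuples $\tup x$ over $K$.}
\end{equation}


\section{Single Equations and the Fixed-Point Iteration}\label{secFreeze}

This section prepares the induction step. We solve one equation, reduce an entry of the
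solution of a system to one equation, and bound the same entry of the fixed-point
iteration.

\subsection{Solutions of One Equation}

\begin{lemma}[one equation]\label{lemOne}
Every term $Q$ in one indeterminate satisfies
\[
  \lfp(Q)=Q(0), \qquad \gfp(Q)=Q(0)+Q(1)^\infty .
\]
\end{lemma}

\begin{proof}
Push all infinitary powers down and multiply out. By Lemma~\ref{lemPower}, this gives
$Q(t)=c+a_1t^{k_1}+\dots+a_rt^{k_r}$ with $r\ge0$ and $1\le k_j\le\infty$.
Let $a=a_1+\dots+a_r$, so that $Q(0)=c$ and $Q(1)=c+a$. Since $t^\infty\le t^{k_j}\le t$,
\[
  c+a\,t^\infty\;\le\;Q(t)\;\le\;c+a\,t \qquad\text{for all $t\in K$.}
\]
Thus $Q(c)\le c$, and $Q(t)\le t$ implies $c\le t$. This shows $\lfp(Q)=c$.

Now let $s=Q(0)+Q(1)^\infty=c+c^\infty+a^\infty=c+a^\infty$. Then
$Q(s)\ge Q(a^\infty)\ge c+a\,a^\infty=s$. If $t\le Q(t)$, then $t\le c+at$, and
Lemma~\ref{lemPower}(3) gives $t\le s$. This shows $\gfp(Q)=s$. \qed
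\end{proof}

\subsection{Freezing an Indeterminate}

Let $F=(P_1,\dots,P_\ell)$ be the operator of an equation system and fix an index $i$.
For $\tup x\in K^\ell$, let $\tup x'\in K^{\ell-1}$ be $\tup x$ without its $i$-th entry.
We display that entry last and write $\tup x=(\tup x',\tup x_i)$. To \emph{freeze} $X_i$ at
$t\in K$, delete the $i$-th equation and replace $X_i$ by the constant $t$ in all others.
The result is a system of $\ell-1$ equations over $K$, with operator and extremal solutions
\[
  G_t(\tup y)\coloneqq F(\tup y,t)', \qquad
  \mu(t)\coloneqq\lfp(G_t), \qquad \nu(t)\coloneqq\gfp(G_t).
\]
All three are monotone in $t$.

\begin{lemma}[elimination, Beki\'c \cite{Bekic}]\label{lemBekic}
We have
\begin{align*}
  \lfp(F)&=(\mu(r),r), &\text{where } r&=\lfp\big(t\mapsto P_i(\mu(t),t)\big),\\
  \gfp(F)&=(\nu(s),s), &\text{where } s&=\gfp\big(t\mapsto P_i(\nu(t),t)\big).
\end{align*}
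\end{lemma}

\begin{proof}
The tuple $(\nu(s),s)$ is a fixed point of $F$ by construction. Suppose that
$(\tup y,t)\le F(\tup y,t)$. Then $\tup y\le G_t(\tup y)$, so $\tup y\le\nu(t)$ and
$t\le P_i(\tup y,t)\le P_i(\nu(t),t)$. It follows that $t\le s$ and
$\tup y\le\nu(t)\le\nu(s)$. For $\lfp(F)$, reverse all inequalities. \qed
\end{proof}

\begin{lemma}[iteration bounds]\label{lemBounds}
For all $\tup b\in K^\ell$,
\[
  P_i\big(G_0^{\ell-1}(\tup b'),\,0\big)\;\le\;F^\ell(\tup b)_i\;\le\;
  P_i\big(G_1^{\ell-1}(\tup b'),\,1\big).
\]
\end{lemma}

\begin{proof}
Every tuple satisfies $(\tup x',0)\le\tup x\le(\tup x',1)$. Since $F$ is monotone,
induction on $n$ gives $(G_0^n(\tup b'),0)\le F^n(\tup b)\le(G_1^n(\tup b'),1)$.
Take $n=\ell-1$ and apply $P_i$. \qed
\end{proof}


\section{Closed Form Solution}\label{secClosed}

We now prove the main result, with terms in place of polynomials and with the formula for
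the greatest solution split in two.

\setcounter{savedtheorem}{\value{theorem}}
\setcounter{theorem}{0}
\begin{theorem}\label{thmMain}
Let $F\colon K^\ell\to K^\ell$ be the operator of an equation system over an absorptive,
fully-continuous, commutative semiring $K$, and let $\g=\gfp(F)$. Then
\[
  \textup{(a)}\ \ \lfp(F)=F^\ell(\zero), \qquad
  \textup{(b)}\ \ \g^\infty=F^\ell(\one)^\infty, \qquad
  \textup{(c)}\ \ \g=F^\ell(\g^\infty).
\]
Together, \textup{(b)} and \textup{(c)} give $\gfp(F)=F^\ell(\,F^\ell(\one)^\infty\,)$.
\end{theorem}
\setcounter{theorem}{\value{savedtheorem}}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ there is nothing to prove, so let $\ell\ge1$.
Monotonicity gives one half of each statement:
\[
  \lfp(F)\ge F^\ell(\zero), \qquad \g^\infty\le F^\ell(\one)^\infty, \qquad
  \g\ge F^\ell(\g^\infty).
\]
We prove the reverse inequalities in an arbitrary entry $i$. Freeze $X_i$. The induction
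hypothesis applies to $G_t$ for every $t\in K$ and shows that
\[
  \mu(t)=G_t^{\ell-1}(\zero), \qquad
  \nu(t)=G_t^{\ell-1}\big(G_t^{\ell-1}(\one)^\infty\big).
\]
Hence $P_i(\mu(t),t)$ and $P_i(\nu(t),t)$ are given by terms in $t$, and
Lemmas~\ref{lemOne} and~\ref{lemBekic} yield
\begin{equation}\label{eqEntry}
  \lfp(F)_i=P_i(\mu(0),0), \qquad
  \g_i=P_i(\nu(0),0)+e, \quad\text{where } e\coloneqq P_i(\nu(1),1)^\infty .
\end{equation}
From $e\le\g_i$ we obtain $e=e^\infty\le\g_i^\infty$.

\medskip\noindent(a)
By \eqref{eqEntry} and the lower bound in Lemma~\ref{lemBounds},
\[
  \lfp(F)_i=P_i\big(G_0^{\ell-1}(\zero),0\big)\le F^\ell(\zero)_i .
\]

\noindent(b)
Statement (b) for $G_1$ says that $G_1^{\ell-1}(\one)^\infty=\nu(1)^\infty$. By the upper
bound in Lemma~\ref{lemBounds} and by \eqref{eqPush},
\[
  \big(F^\ell(\one)_i\big)^\infty
  \le P_i\big(G_1^{\ell-1}(\one),1\big)^\infty
  = P_i(\nu(1),1)^\infty = e\le\g_i^\infty .
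\]

\noindent(c)
We bound both summands of $\g_i$ in \eqref{eqEntry}. Lemma~\ref{lemBekic} gives
$\nu(0)\le\nu(\g_i)=\g'$. By statement (c) for $G_0$ and the lower bound in
Lemma~\ref{lemBounds},
\[
  P_i(\nu(0),0)=P_i\big(G_0^{\ell-1}(\nu(0)^\infty),0\big)
  \le P_i\big(G_0^{\ell-1}((\g^\infty)'),0\big)\le F^\ell(\g^\infty)_i .
\]
For the other summand, we use $\g=F^\ell(\g)$ and \eqref{eqPush}:
\[
  e\le\g_i^\infty=\big(F^\ell(\g)_i\big)^\infty
  =\big(F^\ell(\g^\infty)_i\big)^\infty\le F^\ell(\g^\infty)_i . \tag*{\qed}
\]
\end{proof}

The least solution thus costs $\ell$ evaluations of $F$. The greatest solution costs
$2\ell$ evaluations and $\ell$ further infinitary powers. In both cases, the number of
operations is polynomial in the size of the system, as stated in the introduction.

\begin{example}
The system from the introduction needs both summands in \eqref{eqEntry}.
Freezing $X_1$ at $0$ or at $1$ leaves an equation with greatest solution $X_2=1$, so
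$\g_1=\max(0.2,\,p^\infty)=0.2$ comes from the first summand.
Freezing $X_2$ at $0$ and at $1$ gives $X_1=0$ and $X_1=0.2$, respectively, so
$\g_2=\max(0,\,1^\infty)=1$ comes from the second. \hfill$\lrcorner$
\end{example}

\begin{remark}
Naaf confines his elimination method to absorptive polynomials because the polynomial
semiring $K[X]$ is not absorptive. This difficulty does not arise above, since the frozen
indeterminate is always an element $t$ of $K$. That the solution depends on $t$ through a
term is a consequence of the induction hypothesis. Working with terms also proves the
extension to the exponent $\infty$, which is mentioned without proof in
\cite[Sect.~4]{Naaf}.
\end{remark}

\begin{remark}
Completeness of $K$ can be dropped. Let $K$ be any absorptive, commutative semiring with
an operation ${}^\infty$ that satisfies the laws in Lemma~\ref{lemPower}. These laws imply
that ${}^\infty$ is monotone, that $0^\infty=0$ and $1^\infty=1$, and that
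$t^\infty=t^kt^\infty\le t^k$. Read $\lfp(F)$ as the least $\tup x$ with
$F(\tup x)\le\tup x$, and $\gfp(F)$ dually; these are fixed points whenever they exist.
The proof of Lemma~\ref{lemOne} exhibits them for one equation, and the proof of
Lemma~\ref{lemBekic} constructs them for $F$ from those for the $G_t$ and for one equation.
Their existence can therefore be added to the induction hypothesis, and
Theorem~\ref{thmMain} holds in $K$. This covers the ${}^\infty$-algebras of
\cite[Appendix~B]{Naaf}, where the laws are derived from two axioms.
\end{remark}


\section{Conclusion}

The closed form $F^\ell(F^\ell(\one)^\infty)$ follows from the solution $Q(0)+Q(1)^\infty$
of a single equation by induction on the number of equations, which answers Naaf's
question affirmatively. The two blocks of $\ell$ iterations correspond to the two values at
which an indeterminate is frozen. Freezing at $1$ shows that the inner block finds the
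infinitary power of the greatest solution. Freezing at $0$ shows that the outer block
recovers the solution from this power.


\end{document}
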